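# All cumulants and the Gaussian limit of the entanglement entropy of random fermionic Gaussian states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Wei computed the variance of the von Neumann entropy of random fermionic Gaussian states, with and without a particle-number constraint, and conjectured a Gaussian limit. We determine the cumulants of every order in closed form for both ensembles, and write out the third cumulants. The basis is an explicit series over partitions for the moment generating function. We also prove the Gaussian limit conjectures. The Kolmogorov distance to the normal law is at most $C/m$, where $m$ is the size of the smaller subsystem, uniformly in all other parameters. This uniform rate is optimal.

## 1. Introduction

### 1.1 The ensembles

Split $N=m+n$ fermionic modes into subsystems of sizes $m\le n$. The entanglement entropy of a uniformly random pure Gaussian state is
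$$S=-\sum_{i=1}^m f(y_i),\qquad f(y)=y\ln y+(1-y)\ln(1-y),$$
where the $y_i$ have one of the following laws [1, 2, 4].

**Case A (arbitrary particle number).** Here $y_i=(1+x_i)/2$, and $x\in[0,1]^m$ has density proportional to
$$\prod_{i<j}(x_i^2-x_j^2)^2\prod_i(1-x_i^2)^{n-m}.$$

**Case B ($p$ particles).** Put $q=N-p$ and assume $m\le\min(p,q)$. Then $y\in[0,1]^m$ has density proportional to
$$\prod_{i<j}(y_i-y_j)^2\prod_i y_i^{p-m}(1-y_i)^{q-m}.$$

We write $\kappa_l$ for the $l$-th cumulant and $\psi_k=(\ln\Gamma)^{(k+1)}$.

### 1.2 Previous results

The means were found by Bianchi, Hackl and Kieburg [1] in Case A, and by Bianchi, Hackl, Kieburg, Rigol and Vidmar [2] in Case B. Huang and Wei found the exact variance in Case A for $m=n$ [3], and then in both cases in general [4]. They conjectured that the standardized entropy becomes Gaussian when the dimensions grow proportionally, in [3] for Case A and in [4] for Case B. To our knowledge, no higher cumulant has been computed for either ensemble.

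For the different Hilbert–Schmidt ensemble, Huang and Wei [5] gave a recursion for all cumulants. They list the fermionic Gaussian case as future work. For the Bures–Hall ensemble the third cumulant is known [6]. Huang, Wei, Wei and Forrester [7] used Toda equations to rederive mean entropies of several other ensembles, and proposed integrability as a route to higher cumulants. We follow that proposal, with a different Toda equation.

There are also general central limit theorems for linear statistics with $C^1$ test functions [8], and convergence rates under stronger hypotheses [9]. The function $f$ is not $C^1$ at $0$ or $1$, and the spectrum can reach these points. Our normal approximation is uniform, so it covers this situation as well as non-proportional growth.

### 1.3 New results

In Case B we allow real $p,q>m-1$, with $N=p+q$ and $n=N-m$. We introduce an auxiliary parameter $v$ and set
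$$M_m(p,q;t)=\mathbb E\,e^{t(-S+vR)},\qquad R=\sum_i y_i .$$
The entropy itself corresponds to $v=0$. Define
$$Q_m=M_m\prod_{j=0}^{m-1}\frac{\Gamma(N+t-j)}{\Gamma(N-j)},\qquad \ln Q_m=\sum_{l\ge1}P_l(m;p,q)\frac{t^l}{l!},\tag{1}$$
with $M_0=Q_0=1$.

For a partition $\lambda$, let $\ell(\lambda)$ be its number of parts, $H_\lambda$ the product of its hook lengths, and $[x]_\lambda=\prod_{(i,j)\in\lambda}(x+j-i)$. Put
$$h_k(\alpha,r)=[z^k]\,e^{vz}\frac{\Gamma(\alpha+z)\Gamma(r-z)}{\Gamma(\alpha)\Gamma(r)},$$
$$c_\lambda(p,r)=[p]_\lambda\det\big(h_{\lambda_j-j+i}(p+1+\lambda_j-j,\,r)\big)_{i,j=1}^{\ell(\lambda)},$$
where $h_k=0$ for $k<0$ and $c_\varnothing=1$.

**Theorem 1 (generating function).** For complex $t$ with $|t|<q+\operatorname{Re}t$,
$$Q_m=\left(\frac{\Gamma(q+t)}{\Gamma(q)}\right)^{m}\sum_{\ell(\lambda)\le m}\frac{t^{|\lambda|}}{H_\lambda}\,\frac{[m]_\lambda}{[N+t]_\lambda}\,c_\lambda(p,q+t).\tag{2}$$

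Only partitions of size at most $l$ contribute to $P_l$. So (2) gives a finite formula for $P_l$ whose length does not depend on the dimensions.

For a function $F$ of $p,q,v$, write
$$\widehat F=(\partial_p-\partial_q)\partial_vF\big|_{p=q,\;v=0}.$$

**Theorem 2 (all cumulants).** For every $l\ge1$, at $v=0$,
$$\text{Case B:}\qquad(-1)^l\kappa_l(S)=P_l(m;p,q)-\sum_{j=0}^{m-1}\psi_{l-1}(N-j),\tag{3}$$
$$\text{Case A:}\qquad(-1)^l\kappa_l(S)=P^A_l(m;N)-\sum_{j=0}^{m-1}\psi_{l-1}(2N-2j-1),\tag{4}$$
where, with derivatives taken at fixed $m$,
$$2P_l^A(m;N)=P_l(2m;N,N)-\sum_{j=1}^l\frac1j\Big(\frac12\frac{d}{dN}\Big)^{l-j}\widehat P_j(2m;N,N).\tag{5}$$
Both $P_l$ and $P_l^A$ are polynomials in $m$ of degree at most $l$. The coefficients of $P_l$ are polynomials in $\psi_k(p),\psi_k(q)$, $k<l$, over $\mathbb Q(p,q)$. Those of $P_l^A$ are polynomials in $\psi_k(N)$, $k<l$, over $\mathbb Q(N)$.

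Apparent poles at small admissible parameters are removable once the value of $m$ is substituted. The sums in (3) and (4) telescope. For $k\ge1$,
$$\sum_{j=0}^{m-1}\psi_k(N-j)=\big[x\psi_k(x)+k\psi_{k-1}(x)\big]_{x=N-m}^{x=N},$$
and $\psi_k(2x-1)=2^{-k-1}\big(\psi_k(x)+\psi_k(x-\tfrac12)\big)$. The case $l=2$ of Theorem 2 is the main result of [4].

To state the case $l=3$, put $\partial=\partial_p+\partial_q$, so that $\partial N=2$. Put $\Lambda_k=\psi_{k-1}(p)+(-1)^k\psi_{k-1}(q)$ and
$$g=\psi_0(q)+\frac{p\Lambda_1+1}{N},\qquad
w=\frac{pq(\Lambda_1^2-N\Lambda_2)}{N^2(N^2-1)}+\frac{(p-q)\Lambda_1+1}{N^2(N+1)},$$
$$\gamma=\frac{p\psi_2(p)+q\psi_2(q)+2\Lambda_2-3\,\partial g}{N}+3w .$$
Here $\partial g=\big(p\psi_1(p)+q\psi_1(q)\big)/N-\big((p-q)\Lambda_1+2\big)/N^2$. Define $d$ by
$$\begin{aligned}N^3(N^2-1)(N^2-4)\,d={}&pq(q-p)(4\Lambda_1^3-6N\Lambda_1\Lambda_2+N^2\Lambda_3)\\&+12pq(N-1)(2\Lambda_1^2-N\Lambda_2)\\&+N^2(N-2)\big((2N+1)\Lambda_2-3\Lambda_1^2\big)\\&+(N-1)(N-2)\big(6(p-q)\Lambda_1+4\big).\end{aligned}$$

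**Theorem 3 (third cumulants).** In Case A,
$$\begin{aligned}\kappa_3(S)={}&\sum_{j=n+1}^N\psi_2(2j-1)-\frac{m(N+3m-2)}{2(2N-1)}\psi_2(N)\\&-\frac{m(2m-1)\big(3N^2-(2m+1)(2N-1)\big)}{2N(N-1)(2N-1)^2}\psi_1(N).\end{aligned}\tag{6}$$
In Case B with $N\ge3$,
$$\kappa_3(S)=\sum_{j=n+1}^N\psi_2(j)-m\gamma-\tfrac32mn\,\partial w-\tfrac12mn(n-m)\,d.\tag{7}$$

For $N=2$ the two cases give the same law of $S$, and (6) gives $\kappa_3(S)=\frac43-\zeta(3)-\frac{\pi^2}{72}\approx-0.00580$.

**Theorem 4 (normal approximation).** There is an absolute constant $C$ such that, in both cases and for all admissible integer parameters, $X=(S-\mathbb ES)/\sqrt{\operatorname{Var}S}$ satisfies
$$|\kappa_l(X)|\le l!\,(C/m)^{l-2}\quad(l\ge3),\qquad \sup_x|\mathbb P(X\le x)-\Phi(x)|\le C/m.$$
Here $\Phi$ is the standard normal distribution function. In either case, the second bound cannot be replaced by $o(1/m)$ uniformly in the other parameters.

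In particular, the conjectures of [3, 4] hold under the sole assumption $m\to\infty$.

## 2. Wronskian formulas

The main observation is that, after a rescaling, the moment determinant of the weight $e^{tf}$ is a Wronskian. The other tools in this section are classical; see [10, 11].

Take $t>0$ and $v$ real. Put $\sigma=N+t$, $\epsilon_m=(-1)^{m(m-1)/2}$, and
$$\omega(y)=y^{p-1}(1-y)^{q-1}e^{t(f(y)+vy)}.$$
Andréief's identity and Selberg's integral give
$$\det\Big(\int_0^1y^{-i}(1-y)^{-j}\omega\,dy\Big)_{i,j=0}^{m-1}
=\epsilon_mQ_m\prod_{j=0}^{m-1}\frac{j!\,\Gamma(p-j)\Gamma(q-j)}{\Gamma(\sigma-j)}.\tag{8}$$
We also use
$$U_j(x;y)=\prod_{k=1}^j\Big(1+\frac{x-k}{ty}\Big).$$
This is a polynomial in $1/y$ of degree $j$, with leading coefficient $t^{-j}\Gamma(x)/\Gamma(x-j)$.

### Proof of Theorem 1

Hold $p$ and $r=q+t$ fixed, so that $\sigma=p+r$ is fixed, and let $t$ vary. For $1\le i\le m$ define
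$$\chi_i(t)=\int_0^t\xi^{p-i+\xi}(t-\xi)^{r-1-\xi}e^{v\xi}\,d\xi .$$
Differentiate $j\le m-1$ times and then substitute $\xi=ty$. The boundary terms vanish because $q>m-1$, and we get
$$\chi_i^{(j)}(t)=t^{\sigma-i}\int_0^1y^{1-i}\,U_j(q;1-y)\,\omega\,dy.$$
Column operations and (8) evaluate the Wronskian:
$$\operatorname{Wr}(\chi_1,\dots,\chi_m)=\epsilon_mt^{m(\sigma-m)}\,\Gamma(q)^mQ_m\prod_{j=0}^{m-1}\frac{j!\,\Gamma(p-j)}{\Gamma(\sigma-j)}.\tag{9}$$

For a second evaluation, write
$$\omega=y^{p-1}(1-y)^{r-1}\exp\Big(ty\Big(\ln\frac y{1-y}+v\Big)\Big).$$
Expand the exponential. Each term integrates to a derivative of a beta integral, so
$$\chi_i(t)=\sum_{k\ge-m}t^{\sigma+k}\,\frac{\Gamma(p+k+1)\Gamma(r)}{\Gamma(\sigma+k+1)}\,h_{k+i}(p+k+1,r).\tag{10}$$
Since $y\,|\ln\frac y{1-y}+v|\le1+|v|+|\ln(1-y)|$, the expansion converges absolutely and locally uniformly for $|t|<\operatorname{Re}r$. The same holds after termwise differentiation.

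Apply the Cauchy–Binet formula to (10). Strictly decreasing sequences $k_1>\dots>k_m\ge-m$ have the form $k_j=\lambda_j-j$ with $\ell(\lambda)\le m$. The Vandermonde and hook-content formulas give
$$\operatorname{Wr}(t^{\sigma+k_1},\dots,t^{\sigma+k_m})=\epsilon_mt^{m(\sigma-m)+|\lambda|}\,\frac{[m]_\lambda}{H_\lambda}\prod_{j=0}^{m-1}j!.$$
Also
$$\prod_{j=1}^m\frac{\Gamma(p+k_j+1)}{\Gamma(\sigma+k_j+1)}=\frac{[p]_\lambda}{[\sigma]_\lambda}\prod_{j=0}^{m-1}\frac{\Gamma(p-j)}{\Gamma(\sigma-j)}.$$
In the matrix $\big(h_{k_j+i}(p+k_j+1,r)\big)$, each column $j>\ell(\lambda)$ has zeros above the diagonal and a $1$ on it. The determinant therefore reduces to size $\ell(\lambda)$.

Comparison with (9) proves (2) for $t>0$. The locally uniform convergence above extends it analytically to $|t|<q+\operatorname{Re}t$, and to complex $v$. ∎

### Proof of Theorem 2 in Case B

Equation (3) follows from (1). For generic $p,q$ the restriction $\ell(\lambda)\le m$ in (2) can be dropped, since $[m]_\lambda=0$ otherwise. The coefficient of $t^l$ in (2) is then a polynomial in $m$ of degree at most $l$.

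Give $\psi_k$ weight $k+1$, give $v$ weight $1$, and give rational functions weight $0$. Integer shifts of the argument change $\psi_k$ by a rational function. Hence $c_\lambda$ has weight at most $|\lambda|$, and the coefficient of $t^l$ in (2) has weight at most $l$.

Both the degree bound and the weight bound pass to the logarithm. All denominators are products of factors $p+i$ and $p+q+i$ with $i\in\mathbb Z$. ∎

### A Toda equation

Write $\Delta^2F_m=F_{m+1}-2F_m+F_{m-1}$, with $p,q$ fixed. Put $\mathcal D=(\partial_p-\partial_t)(\partial_q-\partial_t)$.

**Proposition 5.** For $p,q>m\ge1$ and $t$ near $0$,
$$\exp(\Delta^2\ln Q_m)=1-\frac{t^2\,\mathcal D\ln Q_m}{m(N+t-m)}.\tag{11}$$

*Proof.* Hold $\sigma$ fixed and regard $t=\sigma-p-q>0$ as a function of $p,q$. Define
$$K(p,q)=\int_p^{\sigma-q}(z-p)^{z-1}(\sigma-q-z)^{\sigma-z-1}e^{vz}\,dz.$$
For $i,j\le m$, differentiating and substituting $z=p+ty$ gives
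$$(-\partial_p)^i(-\partial_q)^jK=t^{\sigma-1}e^{vp}\int_0^1U_i(p;y)\,U_j(q;1-y)\,\omega\,dy.$$
By (8), for $k\le m+1$,
$$W_k:=\det(\partial_p^i\partial_q^jK)_{i,j=0}^{k-1}
=\epsilon_kt^{k(\sigma-k)}\big(e^{vp}\Gamma(p)\Gamma(q)\big)^kQ_k\prod_{j=0}^{k-1}\frac{j!}{\Gamma(\sigma-j)}.$$
The Desnanot–Jacobi identity says that $W_{m+1}W_{m-1}/W_m^2=\partial_p\partial_q\ln|W_m|$. At fixed $\sigma$, the operator $\partial_p\partial_q$ acts on functions of $(p,q,t)$ as $\mathcal D$. Thus
$$-\frac{m(\sigma-m)}{t^2}\,\frac{Q_{m+1}Q_{m-1}}{Q_m^2}=-\frac{m(\sigma-m)}{t^2}+\mathcal D\ln Q_m.$$
This is (11) for $t>0$. By analyticity it holds near $t=0$, for nearby complex $p,q$, and for complex $v$. ∎

## 3. The third cumulant in Case B

We keep $v$, because Case A will need it. The formulas below hold with $\Lambda_1$ replaced by $\psi_0(p)-\psi_0(q)+v$.

Abbreviate $h_k=h_k(p,q)$. Then
$$h_1=\Lambda_1,\qquad h_2=\tfrac12(\Lambda_1^2+\Lambda_2),\qquad h_3=\tfrac16(\Lambda_1^3+3\Lambda_1\Lambda_2+\Lambda_3).$$
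Using $\Gamma(x+1)=x\Gamma(x)$ in the definition of $c_\lambda=c_\lambda(p,q)$ gives
$$\begin{aligned}
c_1&=ph_1+1,\\
c_2&=p(p+1)h_2+(2p+1)h_1+1,\\
c_{11}&=p(p-1)(h_1^2-h_2),\\
c_3&=p(p+1)(p+2)h_3+(3p^2+6p+2)h_2+3(p+1)h_1+1,\\
c_{21}&=(p-1)\big[p(p+1)(h_1h_2-h_3)+(2p+1)(h_1^2-h_2)\big],\\
c_{111}&=p(p-2)\big[(p-1)(h_1^3-2h_1h_2+h_3)-(h_1^2-h_2)\big].
\end{aligned}$$

Retain in (2) only the terms in which $m$ and $t$ have equal degree. This leaves
$$e^{mt\psi_0(q)}\sum_{k\ge0}\mu_k\frac{(mt)^k}{k!},\qquad \mu_k=\sum_{|\lambda|=k}\frac{k!\,c_\lambda}{H_\lambda[N]_\lambda}.$$
In particular,
$$\mu_1=\frac{c_1}N,\qquad\mu_2=\frac{c_2}{N(N+1)}+\frac{c_{11}}{N(N-1)},$$
$$\mu_3=\frac{c_3}{N(N+1)(N+2)}+\frac{2c_{21}}{N(N^2-1)}+\frac{c_{111}}{N(N-1)(N-2)}.$$
Take the logarithm and collect monomials in the $\Lambda_k$. The coefficients of $m^l$ in $P_l$, for $l=1,2,3$, are
$$\psi_0(q)+\mu_1=g,\qquad\mu_2-\mu_1^2=-w,\qquad\mu_3+3w\mu_1-\mu_1^3=d.$$
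Since $Q_0=1$, we have $P_1=mg$.

The Toda equation determines the remaining coefficients. Its terms of order $t^2$ give
$$P_2-\partial P_1=-\tfrac12mn\,\Delta^2P_2.$$
For each $m\ge1$ this is an identity of meromorphic functions of $p,q$. It is therefore a polynomial identity in $m$. Since $\Delta^2P_2=-2w$,
$$P_2=m\,\partial g+mn\,w.\tag{12}$$
Together with (3), this recovers the Case B variance of [4].

In the same way, the terms of order $t^3$ give
$$P_3-\partial P_2+\partial_p\partial_qP_1-mw=-\tfrac16mn\,\Delta^2P_3.$$
We have $\partial n=2$. Differentiating $Ng=p\psi_0(p)+q\psi_0(q)+1+vp$ twice shows that $\partial^2g-\partial_p\partial_qg+3w=\gamma$. Hence
$$P_3=m\gamma+mn\big(\partial w-\tfrac16\Delta^2P_3\big).$$
As $P_3$ is a cubic with leading coefficient $d$, we can write $-\frac16\Delta^2P_3=a+\frac12(n-m)d$ with $a$ independent of $m$. Now apply $\Delta^2$ to the last display, using
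$$\Delta^2(mn)=-2,\qquad \Delta^2\big(mn(n-m)\big)=-6(n-m).$$
This gives $a=(\partial w+a)/3$, so $a=\partial w/2$ and
$$P_3=m\gamma+\tfrac32mn\,\partial w+\tfrac12mn(n-m)\,d.\tag{13}$$
This proves (7). ∎

## 4. Case A

### Proof of Theorem 2 in Case A

Let $\pi_k(y)=y^k-R_ky^{k-1}+\cdots$ be the monic orthogonal polynomials for the weight $y^a(1-y)^be^{tf(y)}$ on $[0,1]$. Let $\eta_k$ be their squared norms, and set $R_0=0$. By Heine's formula, $R_k$ is the mean of $\sum y_i$ in the $k$-point ensemble with this weight. Thus
$$tR_{2m}=\partial_v\ln Q_{2m}(a+2m,b+2m;t)\big|_{v=0}.\tag{14}$$

Suppose a parameter derivative, written with a dot, multiplies the weight by $\phi$. Differentiating the orthogonality relations gives
$$\dot\eta_k=\langle\phi\pi_k,\pi_k\rangle,\qquad \eta_{k-1}\dot R_k=\langle\phi\pi_k,\pi_{k-1}\rangle.\tag{15}$$
Put $\delta=\partial_a-\partial_b$. We have
$$f(y)=\tfrac12\ln\big(y(1-y)\big)+\big(y-\tfrac12\big)\ln\frac y{1-y}.$$
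When $a=b$, symmetry gives $(y-\frac12)\pi_k=\pi_{k+1}+(\eta_k/\eta_{k-1})\pi_{k-1}$. So (15) yields, at $a=b$,
$$\big(\partial_t-\tfrac12(\partial_a+\partial_b)\big)\ln\eta_k=\delta R_k+\delta R_{k+1}.$$
The alternating sum of these identities telescopes. With $F(t,a)=\sum_{k=0}^{2m-1}(-1)^k\ln\eta_k|_{b=a}$, we obtain from (14)
$$\big(\partial_t-\tfrac12\partial_a\big)F=-Z(t,a+2m),\qquad Z(t,x)=\sum_{j\ge1}\widehat P_j(2m;x,x)\frac{t^{j-1}}{j!}.\tag{16}$$

At $t=0$ and $a=b$ the Jacobi norms satisfy
$$\frac{\eta_k}{\eta_{k-1}}=\frac{k(k+2a)}{4\big((2k+2a)^2-1\big)}.$$
Hence $F(0,a)=\sum_{i=m}^{2m-1}\ln(2a+2i+1)$, up to a constant independent of $a$.

Now set $a=b=n-m$, so that $a+2m=N$. Andréief's identity, applied to the even polynomials, shows that in Case A
$$\mathbb Ee^{-tS}=\prod_{k<m}\frac{\eta_{2k}(t)}{\eta_{2k}(0)}.$$
At $v=0$ it also gives $M_{2m}(N,N;t)=\prod_{k<2m}\eta_k(t)/\eta_k(0)$. Therefore
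$$2\ln\mathbb Ee^{-tS}=\ln M_{2m}(N,N;t)+F(t,a)-F(0,a).$$
Integrating (16) along its characteristics gives, for $t$ near $0$,
$$\begin{aligned}2\ln\mathbb Ee^{-tS}={}&\ln M_{2m}(N,N;t)+\sum_{j=n+1}^N\ln\Big(1+\frac t{2j-1}\Big)\\&-\int_0^tZ\Big(s,N+\frac{t-s}2\Big)ds.\end{aligned}\tag{17}$$
By (1), the first two terms on the right add up to
$$\ln Q_{2m}(N,N;t)-2\sum_{j=n+1}^N\ln\frac{\Gamma(2j-1+t)}{\Gamma(2j-1)}.$$
Taylor expansion of the integral proves (4) and (5).

The operation $P\mapsto\widehat P$ does not increase weight, and $d/dN$ increases it by at most one. Neither increases the degree in $m$. So $P_l^A$ has degree and weight at most $l$. ∎

### Proof of (6)

Put $k=2m$, $\nu=2N$, $\bar k=\nu-k$, and now let $b=2\psi_1(\nu/2)$. A prime denotes $d/d\nu$ at fixed $k$. We use (12) and (13) with $(m,n,p,q)$ replaced by $(k,\bar k,\nu/2,\nu/2)$. On this diagonal $\partial=2\,d/d\nu$, and
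$$\widehat g=\frac1\nu,\qquad \partial g=\frac b2-\frac2{\nu^2},\qquad\widehat{\partial g}=-\frac2{\nu^2},$$
$$w=-\frac{\nu b}{4(\nu^2-1)}+\frac1{\nu^2(\nu+1)},\qquad\widehat w=\frac b{2(\nu^2-1)}+\frac2{\nu^2(\nu+1)},$$
$$\gamma=b'+\frac b{2\nu}+\frac6{\nu^3}+3w,\qquad\widehat\gamma=\frac6{\nu^3}+3\widehat w,$$
$$d=-\frac{(\nu^2+2)b}{\nu(\nu^2-1)(\nu^2-4)}+\frac4{\nu^3(\nu+1)(\nu+2)},$$
$$\widehat d=\frac{9b}{(\nu^2-1)(\nu^2-4)}+\frac{12}{\nu^3(\nu+1)(\nu+2)}.$$
Consequently
$$w_0:=w-\tfrac12\widehat w=-\frac b{4(\nu-1)},\qquad d-\tfrac13\widehat d=-\frac b{\nu(\nu-1)(\nu-2)}.$$

For $l=2$, equation (5) gives $2P_2^A=P_2-\frac12\widehat P_2-\widehat P_1'=kb/2+k\bar kw_0$. This recovers the Case A variance of [4] in the form
$$\operatorname{Var}S=\frac{m(N+m-1)}{2N-1}\psi_1(N)-\sum_{j=n+1}^N\psi_1(2j-1).\tag{18}$$
For $l=3$ it gives
$$\begin{aligned}2P_3^A&=P_3-\tfrac13\widehat P_3-\tfrac12\widehat P_2'-\widehat P_1''\\
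&=k\Big(b'+\frac b{2\nu}+3w_0\Big)+3k\bar kw_0'-\frac{k\bar k(\bar k-k)\,b}{2\nu(\nu-1)(\nu-2)}\\
&=\frac{k(\nu+3k-4)}{4(\nu-1)}\,b'+\frac{k(k-1)\big(3\nu^2-4(k+1)(\nu-1)\big)}{4\nu(\nu-1)^2(\nu-2)}\,b.\end{aligned}$$
Since $b=2\psi_1(N)$ and $b'=\psi_2(N)$, this is (6). Theorem 3 is proved. ∎

## 5. Proof of Theorem 4

We first estimate $M_1$, and then use the Toda equation to pass from one mode to $m$ modes. The constants $c,C>0$ are absolute and may change from line to line.

In Case B we may assume $p\le q$, by the symmetry $y\mapsto1-y$. Set
$$u=\frac pN,\quad L=\ln\frac1u,\quad\rho=\frac NL,\quad\theta=\frac{q-p}N,\quad D^2=m^2+mp\theta^2.$$
Let $\Omega_\varepsilon$ be the complex polydisc
$$|p'-p|\le\varepsilon p,\qquad|q'-q|\le\varepsilon q,\qquad|t|\le\varepsilon\rho,\qquad|v|\le1.$$
Write $G_k=\ln M_k(p',q';t)$, defined at first as a germ at $(p,q,0)$ that vanishes when $t=0$.

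### 5.1 One mode

**Lemma 6.** For some absolute $\varepsilon\in(0,\frac14]$, the function $G_1$ is holomorphic on $\Omega_\varepsilon$ and satisfies $|G_1|\le Cp$ there. When $(p',q',v)=(p,q,0)$, moreover,
$$|G_1-tf(u)|\le C(1+p\theta^2).$$

*Proof.* Put $\beta=p/q$, $y=\beta e^z/(1+\beta e^z)$, and $B(z)=\ln\frac{1+\beta e^z}{1+\beta}$. Then
$$\int_0^1y^{p'-1}(1-y)^{q'-1}e^{t(f+vy)}dy=u^{p'}(1-u)^{q'}\int_{\mathbb R}e^{p\Theta(z)}dz,$$
where $\Theta=\phi_0+\phi_1$ and
$$\phi_0=z-B/u,\qquad p\phi_1=(p'-p)(z-B)-(q'-q)B+t(f(y)+vy).$$
We have $\phi_0'=(1-e^z)/(1+\beta e^z)$. Hence $\phi_0(0)=\phi_0'(0)=0$ and $\phi_0''(0)\in[-1,-\frac12]$. On the real line, $\phi_0\le-2\ln\cosh(z/2)$.

It follows that on the real line $|z|$ and $|B|/u$ are at most $C(1+|\phi_0|)$. The same bound holds for $y/u$, because $y\le-\ln(1-y)=B+\ln(1+\beta)$. The inequalities $y\ln(u/y)\le u-y$ and $-(1-y)\ln(1-y)\le y$ give $|f(y)|\le Ly+u$. Thus
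$$|\phi_1|\le C\varepsilon(1+|\phi_0|)\quad\text{on }\mathbb R.\tag{19}$$
On the complex disc $|z|\le1$, both $y$ and $B$ are holomorphic and $O(u)$. Also $f=y(\ln\beta+z)-B-\ln(1+\beta)=O(uL)$. So $\phi_0=O(1)$ and $\phi_1=O(\varepsilon)$ on this disc.

Fix a small absolute $z_0>0$ such that $|\phi_0''(z)-\phi_0''(0)|\le1/20$ for $|z|\le2z_0$. For small $\varepsilon$, Rouché's theorem gives a unique critical point $z_*$ of $\Theta$ in $|z|<z_0$. It depends holomorphically on the parameters, and
$$z_*=O(|\phi_1'(0)|),\qquad\Theta(z_*)=\phi_1(0)+O(|\phi_1'(0)|^2).$$
Replace the interval $[-z_0,z_0]$ by the two segments through $z_*$. On these segments, $\operatorname{Re}(\Theta-\Theta(z_*))\le-|z-z_*|^2/8$. On the remaining real rays it is at most $\phi_0/2$, by (19). Laplace's method therefore gives, uniformly,
$$\int_{\mathbb R}e^{p\Theta}dz=e^{p\Theta(z_*)}\sqrt{\frac{2\pi}{-p\,\Theta''(z_*)}}\,\big(1+O(p^{-1/2})\big).$$

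For $p$ larger than an absolute constant $p_0$, the integral is thus nonzero. Dividing by its value at $t=0$ gives $|G_1|\le Cp$. At $(p',q',v)=(p,q,0)$ we have $p\phi_1(0)=tf(u)$ and $\phi_1'(0)=O(|\ln\beta|/L)=O(\theta)$. This gives the second bound.

For $1\le p\le p_0$, decrease $\varepsilon$ until (19) forces $\big|\int e^{p\Theta}/\int e^{p\phi_0}-1\big|\le\frac12$. Then $G_1$ and $tf(u)$ are both $O(1)$. ∎

### 5.2 From one mode to $m$ modes

**Lemma 7.** For some absolute $c>0$ and all $m\le p$, the germ $G_m$ extends holomorphically to $\Omega_c$, and $|G_m-mG_1|\le m^2/2$ there.

*Proof.* We use a majorant argument of Cauchy–Kovalevskaya type. Assume $m\ge2$, fix $|v|\le1$, and take $\varepsilon$ from Lemma 6. For $1\le k<m$ put $Y_k=\Delta^2G_k$. Then, for $k\le m$,
$$G_k=kG_1+\sum_{j=1}^{k-1}(k-j)Y_j.\tag{20}$$
With $N'=p'+q'$, equations (1) and (11) become
$$Y_k=\ln\big(1+E_k-(\mathcal TY)_k\big),\tag{21}$$
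where
$$E_k=\frac{t+t^2\big(k^{-1}\sum_{j=0}^{k-1}\psi_1(N'-j)-\mathcal DG_1\big)}{N'-k},$$
$$(\mathcal TY)_k=\frac{1}{N'-k}\,t^2\mathcal D\Big(\frac1k\sum_{j=1}^{k-1}(k-j)Y_j\Big).$$

*The norm.* Put $x_1=4(p'-p)/(\varepsilon p)$ and $x_2=4(q'-q)/(\varepsilon q)$. Put $r_k=r_0e^{-64\sqrt{k/p}}$, with $r_0\le\varepsilon\rho/4$ to be chosen. For a sequence of formal series $F_k=\sum F_{k;lij}t^lx_1^ix_2^j$, $1\le k<m$, define
$$\|F\|=\sum_{l,i,j}\binom{l+i+j}{l}^{-1}\max_k\big(|F_{k;lij}|\,r_k^l\big).$$
This norm is submultiplicative for componentwise products, because $\binom ab\binom{a'}{b'}\le\binom{a+a'}{b+b'}$.

*The source term.* On $\Omega_{\varepsilon/2}$, Lemma 6 and Cauchy's estimates give
$$|t^2\mathcal DG_1|\le Cp(1+\rho/p)(1+\rho/q)\le CN.$$
Also $\operatorname{Re}(N'-j)\ge N/4$ there for $j\le m$. So the $E_k$ are uniformly bounded, and they vanish at $t=0$. Hence $\|E\|\le Cr_0/\rho$. Choose $r_0$ to be a small absolute multiple of $\rho$, so that $\|E\|\le\frac14$.

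*The operator $\mathcal T$.* Consider sequences homogeneous of degree $l\ge1$ in $t$. We bound the three factors of $\mathcal T$.

1. We have $r_k/r_j\le e^{-32(k-j)/\sqrt{kp}}$ for $j<k$, and $\sum_{i\ge1}ie^{-\alpha i}\le\alpha^{-2}$ for $\alpha>0$. So the summation operator has norm at most
$$\max_k\frac1k\sum_{j<k}(k-j)(r_k/r_j)^l\le\frac p{1024\,l^2}.$$
2. The binomial weights show that $t\partial_{p'}$ and $t\partial_{q'}$ have norms at most $(l+1)\rho/p$ and $(l+1)\rho/q$. Since $\rho\le N/\ln2$, the operator $t^2\mathcal D$ has norm at most
$$(l+1)(l+2)(1+\rho/p)(1+\rho/q)\le48\,l^2N/p.$$
3. By a geometric series, the sequence $1/(N'-k)$ has norm at most $4/N$.

The product of these bounds is $192/1024<\frac14$. The norm is additive over degrees in $t$, so $\|\mathcal T\|\le\frac14$ on all sequences that vanish at $t=0$.

*Conclusion.* On such sequences, the map $F\mapsto\ln(1+E-\mathcal TF)$ preserves the unit ball. Since $(\mathcal TF)_k$ involves only the $F_j$ with $j<k$, iterating this map from $0$ reaches the solution $Y$ of (21) in $m-1$ steps. Thus $\|Y\|\le1$.

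By the binomial theorem, each series $Y_k$ converges, with $|Y_k|\le1$, whenever
$$e^{64}|t|/r_0+\max(|x_1|,|x_2|)\le1.$$
Its coefficients are polynomials in $v$ and the bounds are uniform for $|v|\le1$. On a smaller polydisc the sum is therefore holomorphic in $v$ too. Now apply (20). ∎

### 5.3 Upper bounds on the cumulants

In Case B, Lemmas 6 and 7 give $|\ln\mathbb Ee^{-tS}-mtf(u)|\le CD^2$ for $|t|\le c\rho$. By Cauchy's estimate,
$$|\kappa_l(S)|\le l!\,C^lD^2\rho^{-l}\qquad(l\ge2).\tag{22}$$

For Case A, apply the two lemmas with $2m$ points and $p=q=N$. They give $G_{2m}=O(mN)$ on a polydisc with radii $cN$ in $p',q',t$ and radius $1$ in $v$. Since $G_{2m}$ vanishes at $t=0$, Cauchy's estimates give
$$Z=t^{-1}\widehat G_{2m}=O(m/N)$$
on a smaller polydisc. The last two terms of (17) are therefore holomorphic and $O(m)$ for $|t|\le cN$. The first term differs from a linear function of $t$ by $O(m^2)$, because $\theta=0$. So (22) also holds in Case A, where we set $D=m$ and $\rho=N$.

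### 5.4 Lower bounds on the variance

**Lemma 8.** In both cases, $\operatorname{Var}S\ge cD^2/\rho^2$.

*Proof.* The variance is positive, and bounded $N$ allows only finitely many parameter choices. So we may assume that $N$ is large.

*Case A.* Use $\psi_1(x)=(x-\frac12)^{-1}+O(x^{-3})$ in (18). With $z_i=(i+\frac14)/(N-\frac12)$ this gives
$$\operatorname{Var}S=\frac1{2N-1}\sum_{i=0}^{m-1}\frac{z_i(1-2z_i)}{1-z_i}+O(m/N^3).$$
All the $z_i$ lie in $(0,\frac12)$. The terms with $i\le(m-1)/2$ have $z_i\le\frac14$, and they contribute at least $cm^2/N^2$.

*Case B with $\Lambda:=\ln(q/p)\ge4$.* The dependence of (12) on $v$ gives
$$\operatorname{Var}R=\frac{mnpq}{N^2(N^2-1)},$$
$$\operatorname{Cov}(S,R)=\frac m{N^2(N+1)}\Big(\frac{npq\,(\psi_0(q)-\psi_0(p))}{N-1}-\frac{(m+1)(q-p)}2\Big).$$
We have $\psi_0(q)-\psi_0(p)\ge\Lambda$, $\frac12\le\frac n{N-1}\le1$, and $m+1\le2p$. By Cauchy–Schwarz,
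$$\operatorname{Var}S\ge\frac{mpq\,(\Lambda/2-1)^2}{N^2(N+1)}\ge\frac{c\,mpL^2}{N^2}.$$
This suffices, since $D^2\le2mp$.

*Case B with $\Lambda\le4$.* Now $p$ and $\rho$ are comparable to $N$, and $2\theta\le\Lambda\le C\theta$. Let $V_m$ denote the variance with $m$ points. By (3) and (12),
$$V_m=mV_1-m(m-1)w-\sum_{j=1}^{m-1}\frac{m-j}{(N-j)^2}.\tag{23}$$
We estimate the three terms, uniformly as $N\to\infty$.

For one point, $y$ has the beta law with parameters $p,q$. Its central moments of orders $2$ and $4$ are asymptotic to $u(1-u)/N$ and $3u^2(1-u)^2/N^2$. Those of orders $3$ and $6$ are $O(N^{-2})$ and $O(N^{-3})$. The expansion
$$f(y)=f(u)-\Lambda(y-u)+\frac{(y-u)^2}{2u(1-u)}+O(|y-u|^3)$$
therefore gives $N^2V_1=(1+o(1))\big(Nu(1-u)\Lambda^2+\frac12\big)$.

The definition of $w$ gives $-N^2w=1-u(1-u)\Lambda^2-\theta\Lambda+O(1/N)$.

Finally, $N\ge2m$, and $(1-x/2)^{-2}\le1+x+2x^2$ on $[0,1]$. So $N^2$ times the sum in (23) is at most $\frac12m(m-1)+\frac13(m^2-1)$.

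Combining these estimates,
$$N^2V_m\ge\frac{m^2}6+J-o(D^2),\qquad J=mn\,u(1-u)\Lambda^2-m^2\theta\Lambda.$$
Since $n\ge q$, we have $nu(1-u)\ge p(1+\theta)^2/4$. This yields both
$$J\ge mp\theta^2-4m^2\qquad\text{and}\qquad J\ge m^2\big(\tfrac14(1+\theta)^2\Lambda^2-\theta\Lambda\big).$$
If $\theta\ge\sqrt2-1$, the last bracket is nonnegative, because $\Lambda\ge2\theta$. Otherwise it is at least $-\theta^2/(1+\theta)^2>-1/10$. Hence
$$\frac{m^2}6+J\ge\max\Big(\frac{m^2}{15},\;mp\theta^2-4m^2\Big)\ge cD^2.\qquad∎$$

### 5.5 Conclusion of the proof

By (22) and Lemma 8, $|\kappa_l(X)|\le l!\,C^lD^{2-l}$. Since $D\ge m$ and $l\le3(l-2)$ for $l\ge3$, we obtain
$$|\kappa_l(X)|\le l!\,\tau^{2-l},\qquad\tau=m/C.$$

The passage to the distribution function is the standard method of cumulants [12]. For real $|\xi|\le\tau/8$,
$$\big|\ln\mathbb Ee^{i\xi X}+\xi^2/2\big|\le2|\xi|^3/\tau\le\xi^2/4.$$
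Therefore $|\mathbb Ee^{i\xi X}-e^{-\xi^2/2}|\le2\tau^{-1}|\xi|^3e^{-\xi^2/4}$ on this interval. Esseen's smoothing inequality bounds the Kolmogorov distance by $C/m$.

For optimality, fix $m$ and let $N\to\infty$, with $p=q$ in Case B. Rescale $x_i=2y_i-1$ by $\sqrt N$, and use
$$f\Big(\frac{1+x}2\Big)=-\ln2+\frac{x^2}2+O(x^4).$$
By dominated convergence, the rescaled density tends to a homogeneous polynomial times a Gaussian, and all moments converge. In polar coordinates one finds that $X$ converges in law to $(k-\chi_k^2)/\sqrt{2k}$. Here $k=m(2m-1)$ in Case A and $k=m^2$ in Case B.

The variable $\chi_1^2$ has nonzero third cumulant. By the one-term Edgeworth expansion, the Kolmogorov distance of this limit law from the normal law is therefore at least $c/\sqrt k$, which is of order $1/m$. This proves Theorem 4. ∎
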